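\documentclass[aps,pre,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\kb}{k_{\mathrm B}}
\newcommand{\tf}{t_{\mathrm f}}
\newcommand{\lf}{\lambda_{\mathrm f}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\F}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\allowdisplaybreaks

\begin{document}

\title{Optimal feedback protocols of Brownian motion with arbitrary memory in a parabolic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Langevin equation with an arbitrary kernel is used to find the least work of moving a harmonic trap when the protocol may respond to measurements of the particle. The optimum is taken over all causal protocols, linear or not, with or without inertia. In finite time the minimum work splits into an open-loop term and one term per reading. At equilibrium, each Gaussian reading is worth $\kb T/2$ times a squared correlation coefficient. For the exponential kernel the terms are elementary, which replaces and corrects an earlier iterative solution. In steady operation with feedback latency $\tau$, the largest power is given exactly by the phase of the causal factor of the equilibrium position spectrum. Two laws follow. With power-law memory the power diverges as $1/\tau$, with a prefactor that depends only on the exponent. For hydrodynamic memory it behaves as $\kb T/(4\pi^2\tau)$. In every overdamped viscoelastic fluid it is at most $\kb T/(2e\tau)$, and equality requires a memoryless bath in which the trap has relaxation time $2\tau$.
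\end{abstract}
\maketitle

\section{Introduction}

The work needed to drag a Brownian particle with a harmonic trap can be both measured and optimized exactly. In a memoryless bath the optimal protocol is a straight line with jumps at its ends \cite{SS}, to which inertia adds impulses \cite{GSS}. Colmenares \cite{Col} posed the problem for the generalized Langevin equation (GLE) with an exponential kernel and a particle initially displaced from the center. He derived integral equations for the inertial dynamics and for its overdamped version (GOLE), and iterated them for selected parameters. Loos {\it et al.} \cite{Loos} later proved that optimal protocols starting from equilibrium are time symmetric for every kernel, and solved the overdamped exponential case. Luo and Zhang \cite{Luo} treated inertial transitions between steady states. Reinalter {\it et al.} \cite{Rein} relaxed the end conditions, and left the effects of feedback and of broad relaxation spectra as open questions. In all these works the protocol is fixed in advance.

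Optimal feedback is well understood without memory, both for one measurement \cite{AS} and for many \cite{BAS,Pan}. A single initial measurement has also been studied for the exponential kernel \cite{Par} and for active particles \cite{Stu}. Sandberg {\it et al.} \cite{San} found the optimal demon, built on a Kalman filter, for a class of finite-dimensional linear systems. Muruga {\it et al.} \cite{Mur} showed experimentally that two readings give access to work stored in the hidden variables of a viscoelastic fluid. These results do not say how much work a given bath with arbitrary memory can yield, or how that amount is limited by the reaction time of the controller.

The objective of this article is to answer both questions. The mathematical tools have precedents. The same quadratic cost describes trading with transient price impact, without signals \cite{OW,Gath} and with them \cite{AN}. Stationary problems of this type are solved by causal factorization \cite{Sme}, and causal optimal control is also used in energy harvesting \cite{Scr}. The phase function used below is classical in prediction theory \cite{Pel}. What is special to a heat bath is that the cost kernel and the covariance of the signal are the same function, by the fluctuation-dissipation theorem (FDT). The new results are consequences of this identity.

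Section \ref{S2} derives the minimum work in finite time, Eqs.~(\ref{main1}) and (\ref{gauss}), and the maximum power at a given latency, Eq.~(\ref{main2}). The problem of Ref.~\cite{Col} is the case with no readings. Section \ref{S3} evaluates these expressions for exponential memory and proves the two latency laws, Eqs.~(\ref{main3}) and (\ref{main4}). Section \ref{S4} contains some closing remarks.

\section{General equations}
\label{S2}

A particle of mass $M\ge0$ is held in the potential $\kappa(q-\lambda)^2/2$ in a bath at temperature $T$. In units with $\kb T=\kappa=1$, its position obeys
\be
M\ddot q=-\int_{-\infty}^{t}\!du\,\Gamma(t-u)\,\dot q(u)-(q-\lambda)+\xi ,
\label{gle}
\ee
where $\xi$ is a centered Gaussian noise with $\av{\xi(t)\xi(u)}=\Gamma(|t-u|)$. A term $2\gamma_0\delta(t)$ in $\Gamma$ represents an instantaneous friction $\gamma_0$. The center $\lambda$ is zero for $t\le0$, and $v=\dot\lambda$ is its velocity. Laplace and Fourier transforms are written $\hat f(z)$ and $\tilde f(\omega)=\int dt\,f(t)e^{i\omega t}$. A convolution is written $f*g$, and a bar denotes complex conjugation.

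Let $x(t)$ be the trajectory that the same noise would produce if the trap stayed at rest. By linearity,
\begin{align}
q(t)&=x(t)+\int_0^t du\,[1-\psi(t-u)]\,v(u),\label{q}\\
\hat\psi(z)&=\frac{Mz+\hat\Gamma(z)}{Mz^2+z\hat\Gamma(z)+1}.\label{psi}
\end{align}
The susceptibility $\psi$ is extended as an even function. According to the FDT \cite{Kubo}, at equilibrium $x$ is a centered stationary Gaussian process with covariance $\psi(t-u)$ and spectrum
\be
S(\omega)=\frac{2\,\mathrm{Re}\,\hat\Gamma(-i\omega)}{|1-M\omega^2-i\omega\hat\Gamma(-i\omega)|^2}.
\label{S}
\ee
The only assumptions on the bath are that $\psi$ is continuous with $\psi(0)=1$, that $\tilde\psi=S$, and that
\be
\int d\omega\,\frac{|\ln S(\omega)|}{1+\omega^2}<\infty .
\label{szego}
\ee
They hold for all the kernels of Sec.~\ref{S3}.

The work done on the particle up to time $\tf$ is $W=\int_0^{\tf}dt\,(\lambda-q)v$ \cite{Sek}. Inserting Eq.~(\ref{q}) gives, in every realization,
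\begin{align}
W&=\tfrac12Q[v]-\int_0^{\tf}dt\,x(t)\,v(t),\label{W}\\
Q[v]&=\iint dt\,du\,\psi(t-u)\,v(t)\,v(u).
\end{align}
The form $Q$ is positive definite because $S>0$ almost everywhere.

A protocol is any velocity with $\av{\int_0^{\tf}v^2}<\infty$ whose value at each time depends only on the data then available. Jumps and impulses arise as limits, so ``minimum'' and ``maximum'' stand for infimum and supremum. The controller knows its own past actions and can subtract the integral in Eq.~(\ref{q}). Measuring $q$, with or without additive sensor noise, is therefore equivalent to measuring $x$, whose law does not depend on the protocol.

\subsection{Finite-time dynamics}

Suppose that readings $m_1,\dots,m_n$ become available at times $0\le t_1\le\dots\le t_n<\tf$, and that every realization must end at $\lambda(\tf)=\lf$. The readings may be any random variables whose joint law with $x$ does not depend on the protocol. Examples are noisy or delayed positions, and threshold measurements made before the driving starts. The preparation may be out of equilibrium, as long as $\av{\int_0^{\tf}x^2}<\infty$.

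Let $\F_k$ be the information in the first $k$ readings, and put $t_0=0$. The prior forecast of $x$ and its successive revisions are
\be
h_0=\av{x},\qquad h_k=\av{x|\F_k}-\av{x|\F_{k-1}} .
\ee
For a given function $h$, define the deterministic cost
\be
\cW_k(h,\ell)=\inf\Big\{\tfrac12Q[f]-\!\int\! hf\ :\ \int\! f=\ell\Big\},
\label{cW}
\ee
where $f$ ranges over $L^2(t_k,\tf)$.

Any protocol can be decomposed as $v=\sum_{k=0}^nv_k$, with $v_0=\av v$ and $v_k=\av{v|\F_k}-\av{v|\F_{k-1}}$. Causality gives $v_k(t)=0$ for $t<t_k$. The end condition gives $\int v_0=\lf$ and $\int v_k=0$ for $k\ge1$. The pieces are martingale differences, so $\av{v_j(t)v_k(u)}=0$ for $j\ne k$, and $\av{x\,v_k}=\av{h_kv_k}$. Hence
\be
\av W=\sum_{k=0}^n\Big\langle\tfrac12Q[v_k]-\int h_kv_k\Big\rangle ,
\label{split}
\ee
and each term is bounded below by the corresponding cost (\ref{cW}).

These bounds can be approached simultaneously. For $k\ge1$, take increasing finite-dimensional subspaces whose union is dense among the functions in $L^2(t_k,\tf)$ with zero integral. On each subspace the minimizer is a bounded linear function of $h_k$. It is therefore known at time $t_k$, is square integrable, and has zero mean given $\F_{k-1}$. The sum of these minimizers and any deterministic $v_0$ with integral $\lf$ is a protocol, and they are its pieces in Eq.~(\ref{split}). Monotone convergence in the dimension then yields
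\be
W_{\min}=\cW_0(h_0,\lf)+\sum_{k=1}^n\av{\cW_k(h_k,0)} .
\label{main1}
\ee
This is the first main result. The optimal protocol is the open-loop one plus one closed excursion for each reading.

The terms have a simple meaning at equilibrium, where $h_0=0$. The first is $\lf^2/[2K(\tf)]$, with
\be
\frac1{K(\tf)}=\inf\Big\{Q[f]:f\in L^2(0,\tf),\ \int f=1\Big\}.
\label{K}
\ee
Let the readings be jointly Gaussian with $x$, and let $e_k$ be the innovation $m_k-\av{m_k|\F_{k-1}}$ scaled to unit variance. Then $h_k(t)=e_k\av{e_kx(t)}$. For $Z=\int xf$, the FDT gives $Q[f]=\av{Z^2}$. Minimizing over the amplitude of $f$ in Eq.~(\ref{cW}) leaves $-e_k^2\av{e_kZ}^2/(2\av{Z^2})$. Consequently,
\be
W_{\min}=\frac{\lf^2}{2K(\tf)}-\frac12\sum_{k=1}^nR_k^2 .
\label{gauss}
\ee
Here $R_k$ is the largest correlation coefficient between $e_k$ and a linear functional of the increments of $x$ on $[t_k,\tf]$. A reading with vanishing innovation has $R_k=0$. No Gaussian reading is worth more than $\kb T/2$, whatever the memory.

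The preparation of Ref.~\cite{Col} has no readings and $h_0=q_0\psi$, where $q_0$ is the initial position. Let $\delta_0$ be a unit impulse at $t=0$. Completing the square gives
\be
\tfrac12Q[f]-q_0\!\int\!\psi f=\tfrac12Q[f-q_0\delta_0]-\tfrac12q_0^2 .
\ee
Since $\psi$ is continuous, $\delta_0$ is a limit in the norm $Q^{1/2}$ of functions with unit integral. Thus, for every kernel,
\be
W_{\min}=\frac{(\lf-q_0)^2}{2K(\tf)}-\frac{q_0^2}{2}.
\label{open}
\ee
The trap first jumps onto the particle and then follows the optimal protocol from equilibrium. The function $K$ is nondecreasing and at least $1$. It tends to infinity with $\tf$, as is seen by taking $f=1/\tf$ and using $\psi(t)\to0$.

\subsection{Steady-state dynamics}

Let the system now start from equilibrium and be observed continuously. A protocol has latency $\tau>0$ if $v(t)$ depends only on the trajectory up to time $t-\tau$, including its part at negative times. We require $\sup_t\av{v(t)^2}<\infty$ and impose no end condition. The maximum power is
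\be
P(\tau)=\sup_v\ \limsup_{\tf\to\infty}\frac{-\av W}{\tf}.
\ee

Under condition (\ref{szego}), $S=|L|^2$, where $L=\tilde l$ is the outer (minimum-phase) factor and $l\in L^2(0,\infty)$ is real \cite{DM}. Two standard properties will be used. First, the right translates of $l$ span $L^2(0,\infty)$. Second,
\be
x(t)=\int_{-\infty}^t l(t-u)\,dw(u),
\label{wold}
\ee
where $w$ is a Wiener process whose increments up to time $t$ carry the same information $\F_t$ as the trajectory. Define the phase function and its inverse transform,
\be
\Theta(\omega)=\frac{L(\omega)}{\overline{L(\omega)}},\qquad s(t)=\int\frac{d\omega}{2\pi}\,\Theta(\omega)\,e^{-i\omega t}.
\label{phase}
\ee
Since $|\Theta|=1$, $s$ is a real tempered distribution.

Consider first the deterministic functional
\be
G[a]=\int l\,a-\tfrac12Q[a]
\ee
on square-integrable functions with bounded support in $[\tau,\infty)$. By continuity, its supremum is unchanged if $a$ is restricted to $C_c^\infty(\tau,\infty)$. With $g=l*a$, Parseval's identity gives
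\be
G[a]=\int\frac{d\omega}{2\pi}\,\Theta\,\overline{\tilde g}-\frac12\int g^2 .
\label{Gg}
\ee
The right side is continuous in the Sobolev space $H_0^1(\tau,\infty)$, which contains every such $g$. These $g$ are dense in $L^2(\tau,\infty)$ by the first property of $l$. Convolving $a$ with a smooth causal mollifier shows that they also approximate every function of $C_c^\infty(\tau,\infty)$ in the $H^1$ norm. The supremum may therefore be taken over $g\in C_c^\infty(\tau,\infty)$, for which the first term of Eq.~(\ref{Gg}) is $\int sg$. The Riesz theorem gives
\be
\sup_aG[a]=\frac12\int_\tau^\infty dt\,s(t)^2 ,
\label{supG}
\ee
where the right side is $+\infty$ if $s$ is not square integrable on $(\tau,\infty)$.

Next take any protocol of latency $\tau$. The martingale representation theorem, applied to $v$ as a random element of $L^2(0,\tf)$, gives
\be
v(t)=v_0(t)+\int_0^{t}a_u(t-u)\,dw(u).
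\ee
Here $v_0=\av{v|\F_0}$, and $a_u$ is an $\F_u$-measurable function supported in $[\tau,\tf-u]$. It is random in general, so nonlinear feedback is included. Put $h=\av{x|\F_0}$. From Eqs.~(\ref{W}) and (\ref{wold}) and the It\^o isometry,
\be
-\av W=\Big\langle\int hv_0-\tfrac12Q[v_0]\Big\rangle+\int_0^{\tf}\!du\,\av{G[a_u]} .
\label{ito}
\ee
The first term is at most $\int_0^{\tf}dt\,\av{h^2}^{1/2}\av{v^2}^{1/2}$. This is $o(\tf)$, because $\av{h(t)^2}=\int_t^\infty l^2\to0$. The second term is at most $\tf\sup G$.

Conversely, fix $a\in C_c^\infty(\tau,\infty)$ and use the linear law
\be
v(t)=\int_0^ta(t-u)\,dw(u).
\label{law}
\ee
It has latency $\tau$ and bounded variance, and Eq.~(\ref{ito}) gives $-\av W=\tf\,G[a]+O(1)$. The upper and lower bounds agree. Restoring $\kb T$,
\be
P(\tau)=\frac{\kb T}{2}\int_\tau^\infty dt\,s(t)^2 .
\label{main2}
\ee
This is the second main result. It requires only the spectrum of the particle in the resting trap. When $P(\tau)$ is finite, it is approached by the laws (\ref{law}) for which $l*a$ tends to $s$ in $L^2(\tau,\infty)$.

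The trap need not wander. Subtracting from $a$ a box function of the same area on $[\tau,\tau+D]$ changes $G$ by $o(1)$ as $D\to\infty$, since $l\in L^2$ and $\psi\to0$. After this subtraction $\av{\lambda(t)^2}$ stays bounded.

Sensor noise is also easily included. Let it be independent, stationary and Gaussian, with spectrum $N$, and let $L_N$ be the outer factor of $S+N$. Then $w$ is the innovation of the noisy record, and its covariance with $x$ has transform $S/\overline{L_N}$. This covariance replaces $l$ in $\int la$ and in $\av{h^2}$. The same derivation gives Eq.~(\ref{main2}) with $\Theta=L/\overline{L_N}$. In what follows the continuous record is taken to be noiseless, which is the most favorable case.

\section{Discussion of results}
\label{S3}

Two consequences of Eq.~(\ref{gauss}) hold for every kernel. The first concerns the second law. Let $I_k$ be the mutual information between $m_k$ and the trajectory, given the earlier readings. By data processing, $I_k\ge-\frac12\ln(1-R_k^2)\ge R_k^2/2$. Thus $-W_{\min}\le\sum_kI_k$, in agreement with Sagawa and Ueda \cite{SU}. Without readings no work can be extracted from equilibrium, so no modification of the FDT, as called for in Ref.~\cite{Col}, is needed to secure this form of the second law.

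The second concerns hidden variables. Take $\lf=0$ and two exact readings, $x(0)$ and $x(-t')$, both available at $t=0$. Equation (\ref{open}) gives $R_1^2=1-1/K(\tf)\to1$ for long durations. The second revision is proportional to $\psi(t+t')-\psi(t)\psi(t')$, which vanishes at $t=0$. Unless it vanishes for all $t>0$, $R_2$ is nondecreasing in $\tf$ and eventually positive. The extracted work then exceeds the mean potential energy $\kb T/2$. In Ref.~\cite{Mur} such an excess was observed only in a double well. With optimal driving a harmonic well suffices.

\subsection{Exponential memory}

For the inertial GLE of Ref.~\cite{Col}, $M>0$ and $\Gamma(t)=\alpha\gamma e^{-\alpha t}$. The bath force can be written as $\alpha\gamma(y-q)$, where the hidden coordinate obeys $\dot y=\alpha(q-y)$ plus white noise. The state $X=(q,\dot q,y)$ is Markovian, with energy
\be
E(X,\lambda)=\tfrac12(q-\lambda)^2+\tfrac12M\dot q^2+\tfrac12\alpha\gamma(y-q)^2 .
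\ee
Assume that no reading involves times later than the one at which it becomes available. Then $h_k$ is the free, noiseless evolution from $X_k$, the revision of the estimate of $X(t_k)$. Likewise $h_0$ evolves from $X_0=\av{X(0)}$.

The cost in Eq.~(\ref{cW}) is the work along a noiseless trajectory that starts from $X_k$ with $\lambda=0$. The equations of motion give $\dot E=(\lambda-q)\dot\lambda-\gamma\dot y^2$, so this work is
\be
E(X(\tf),\ell)-E(X_k,0)+\gamma\int_{t_k}^{\tf}dt\,\dot y^2 .
\ee
If $y$ goes from $y_k$ to $y_{\mathrm f}$, the first term is at least $(\ell-y_{\mathrm f})^2/[2+2/(\alpha\gamma)]$. The last is at least $\gamma(y_{\mathrm f}-y_k)^2/(\tf-t_k)$.

Both bounds can be approached together. Any smooth $y(t)$ is produced by $q=y+\dot y/\alpha$ and $\lambda=q+M\ddot q+\gamma\dot y$. The end values of $X$ and $\lambda$ fix only $y$ and its first three derivatives. A straight line can be adjusted to these derivatives in layers of width $\epsilon$, at a cost $O(\epsilon)$. Minimizing over $y_{\mathrm f}$ gives
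\begin{align}
\cW_k(h_k,\ell)&=\frac{(\ell-y_k)^2}{2K(\tf-t_k)}-E(X_k,0),\label{expW}\\
K(t)&=1+\frac1{\alpha\gamma}+\frac t{2\gamma}.
\end{align}
Between the end layers, which collapse to jumps and impulses, the $k$th piece of the protocol is
\be
\lambda_k(t)=y_k+\frac{\ell-y_k}{2K(\tf-t_k)}\Big(1+\frac1{\alpha\gamma}+\frac{t-t_k}\gamma\Big).
\label{line}
\ee
Together with Eq.~(\ref{main1}), this solves the inertial problem for any preparation and any such readings.

For the GOLE, $M=0$ and $\Gamma(t)=2\gamma_0\delta(t)+\alpha\gamma e^{-\alpha t}$ with $\gamma_0>0$. The function $K$ follows from the equilibrium problem solved in Ref.~\cite{Loos}. The work is $\frac12[\lf-q(\tf)]^2+\frac12\iint\Gamma\dot q\dot q$, with $q$ now the mean trajectory. Hence $K=1+\int f$, where $\int_0^{\tf}du\,\Gamma(|t-u|)f(u)=1$. The solution is a constant plus a multiple of $\cosh\beta(t-\tf/2)$, with $\beta=\alpha\sqrt{1+\gamma/\gamma_0}$, and it gives
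\be
K=1+\frac{\tf}{2(\gamma+\gamma_0)}+\frac{(\beta^2-\alpha^2)/(\gamma+\gamma_0)}{\alpha\beta\,[\beta+\alpha\coth(\beta\tf/2)]}.
\ee

These formulas differ from the results of Ref.~\cite{Col} in two respects. The inertial optimum (\ref{line}) is linear in the interior, not curved. Also, for $\lf=0$, Eq.~(\ref{open}) lies between $-q_0^2/2$ and $0$ for every kernel. The positive work reported there for the GOLE is therefore not a minimum. For the inertial case $q_0=\gamma=1$, $\alpha=0.16$ and $\tf=12$ considered there, the exact value is $-49/106$.

The steady power is also elementary. With $z=-i\omega$, Eq.~(\ref{S}) gives
\begin{align}
\text{GLE:}\quad\Theta&=\frac{D(-z)}{D(z)},\nonumber\\
D&=(Mz^2+1)(z+\alpha)+\alpha\gamma z,\\
\text{GOLE:}\quad\Theta&=\frac{\beta+z}{\beta-z}\,\frac{D(-z)}{D(z)},\nonumber\\
D&=\gamma_0z^2+Az+\alpha,
\end{align}
where $A=1+\alpha(\gamma+\gamma_0)$. If $D$ has simple zeros $-r_j$, at which $\Theta$ has residues $c_j$, then $s(t)=\sum_jc_je^{-r_jt}$ for $t>0$ and
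\be
P(\tau)=\frac{\kb T}2\sum_{j,k}\frac{c_jc_k}{r_j+r_k}\,e^{-(r_j+r_k)\tau}.
\ee

The limit $\tau\to0$ does not require the zeros. In both cases $\Theta=-1+F$, where $F$ is the transform of the regular part of $s$ and $zF\to s(0^+)-s(0^-)$ as $z\to\infty$. The identity $|\Theta|=1$ reads $|F|^2=2\,\mathrm{Re}\,F$. Integrating it gives $\int_{t\neq0}s^2=s(0^+)+s(0^-)$.

For the GLE, $s=0$ at negative times and $s(0^+)=2\alpha$. For the GOLE, $zF\to2A/\gamma_0-2\beta$, and $s(t)=2\beta\frac{\alpha-\beta}{\alpha+\beta}e^{\beta t}$ at negative times. In physical units the results are
\begin{align}
\text{GLE:}\quad\frac{P(0^+)}{\kb T}&=\alpha,\\
\text{GOLE:}\quad\frac{P(0^+)}{\kb T}&=\frac\kappa{\gamma_0}+\frac{\beta^2}{\alpha}\Big(\frac{\beta-\alpha}{\beta+\alpha}\Big)^2 .
\end{align}
The term $\kappa/\gamma_0$ is the memoryless value. The remaining term is the power supplied by the hidden variable, and it does not depend on the stiffness.

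\subsection{Power-law and hydrodynamic memory}

The power need not stay finite as the latency vanishes. Assume that $S$ is positive and twice continuously differentiable for $\omega>0$, and define the local exponent
\be
n(\omega)=-\frac12\frac{d\ln S}{d\ln\omega}.
\ee
Assume also that $n$ and $\omega n'$ are bounded, with $n\to\nu$ and $\omega n'\to0$ as $\omega\to\infty$.

Bode's gain-phase relation \cite{Bode} gives $\Theta=e^{2i\theta}$ for $\omega>0$, with
\be
\theta(\omega)=\frac1\pi\int_{-\infty}^\infty du\,n(\omega e^u)\ln\coth\frac{|u|}2 .
\ee
The weight $\ln\coth(|u|/2)$ has integral $\pi^2/2$. By dominated convergence, $\theta\to\pi\nu/2$, while $\omega\theta'$ is bounded and tends to zero. The limiting phase function is $\Theta_\infty=e^{i\pi\nu\,\mathrm{sgn}\,\omega}$, whose inverse transform is $\sin(\pi\nu)/(\pi t)$ for $t>0$.

The inverse transform of $\Theta(\omega/\tau)$ is $\tau s(\tau t)$, and Eq.~(\ref{main2}) can be written as
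\be
\tau P(\tau)=\frac{\kb T}2\int_1^\infty dt\,[\tau s(\tau t)]^2 .
\ee
Put $\Delta(\omega)=\Theta(\omega/\tau)-\Theta_\infty(\omega)$. Let $\chi$ be a smooth function of compact support that equals $1$ near $\omega=0$. As $\tau\to0$, $\chi\Delta\to0$ in $L^2$ by dominated convergence, and so does its inverse transform.

Away from the origin, $\Delta'\to0$ pointwise and $|\Delta'|\le\mathrm{const}/|\omega|$. Hence $[(1-\chi)\Delta]'\to0$ in $L^2$. This means that $t$ times the inverse transform of $(1-\chi)\Delta$ tends to zero in $L^2$. Adding the two parts shows that $\tau s(\tau t)\to\sin(\pi\nu)/(\pi t)$ in $L^2(1,\infty)$. Therefore
\be
\lim_{\tau\to0}\tau P(\tau)=\kb T\,\frac{\sin^2\pi\nu}{2\pi^2}.
\label{main3}
\ee
This is the third main result.

As an application, let $\hat\Gamma$ be a finite sum, with positive coefficients, of terms $1/(z+\alpha)$ and of at least one power $z^{\eta-1}$ with $0<\eta<2$. Then $S$ is positive and is a ratio of finite sums of powers of $\omega$, so the assumptions hold. Let $\eta$ now denote the largest exponent present. Equation (\ref{S}) gives $\nu=(5-\eta)/2$ if $M>0$, and $\nu=(1+\eta)/2$ if $M=0$. In both cases
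\be
\lim_{\tau\to0}\tau P(\tau)=\kb T\,\frac{\cos^2(\pi\eta/2)}{2\pi^2}.
\ee
The mass, the stiffness and the strength of the friction have all dropped out. The limit vanishes only for ordinary friction, $\eta=1$.

A sphere in an incompressible Newtonian liquid has the Basset kernel $\hat\Gamma=\gamma(1+\sqrt{t_\nu z})$, where $t_\nu$ is the vorticity diffusion time \cite{Fra}. Here $\eta=3/2$, so
\be
P(\tau)\simeq\frac{\kb T}{4\pi^2\tau}\qquad(\tau\to0).
\ee
Within this model, the finite ceiling on the power predicted by the memoryless Langevin equation is removed by the backflow of the liquid.

\subsection{Overdamped viscoelastic baths}

Finally, one may ask which fluid and which stiffness are best for a given latency. Let $M=0$ and
\be
\hat\Gamma(z)=\gamma_0+\int_{(0,\infty)}\frac{\sigma(d\alpha)}{z+\alpha},
\label{visc}
\ee
with $\gamma_0\ge0$ and $\sigma$ a positive measure. This describes any spectrum of Maxwell modes. Continuity of $\psi$ requires that $\gamma_0>0$ or that $\sigma$ have infinite mass.

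A nonzero function is a Stieltjes function if and only if its reciprocal is a complete Bernstein function \cite{SSV}. Applying this twice shows that $\hat\psi=1/(z+1/\hat\Gamma)$ is a Stieltjes function. Since $z\hat\psi$ tends to $0$ at the origin and to $1$ at infinity,
\be
\psi(t)=\int e^{-r|t|}\mu(dr),
\ee
with $\mu$ a probability measure on $(0,\infty)$. In particular $\mathrm{const}/(1+\omega^2)\le S\le1/|\omega|$, so condition (\ref{szego}) holds.

For real $f,g\in L^2(0,\infty)$ define
\be
B(f,g)=\int\frac{d\omega}{2\pi}\,\Theta\,\overline{\tilde f}\,\overline{\tilde g}.
\ee
On test functions this is the Hankel form $\iint s(t+u)f(t)g(u)$. Because $|\Theta|=1$, we have $B(f,f)\le\int f^2$. For $f=l*a$ with $a\in C_c^\infty(0,\infty)$, the identity $\Theta\overline L^{\,2}=S$ gives
\be
B(f,f)=\iint\psi(t+u)a(t)a(u)=\int\hat a(r)^2\mu(dr)\ge0 .
\label{refl}
\ee
Such $f$ are dense, so $B$ is nonnegative. This step is the known link between reflection positivity and positive Hankel operators \cite{ANS}.

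A distribution on $(0,\infty)$ whose Hankel form is nonnegative on test functions is the Laplace transform of a positive measure on the real line (Ref.~\cite{Yaf}, Theorem 5.1). Hence $s(t)=\int e^{-rt}\rho(dr)$ for $t>0$, and
\be
\int\hat f(r)^2\rho(dr)\le\int f^2,\qquad f\in C_c^\infty(0,\infty).
\label{carl}
\ee
Translating a nonnegative $f$ far to the right shows that $\rho$ has no mass at $r<0$.

Inequality (\ref{carl}) is now used twice. First, by the Cauchy--Schwarz inequality,
\be
\int dt\,s(t+\tau)f(t)=\int e^{-r\tau}\hat f\,d\rho\le\Big[s(2\tau)\!\int\! f^2\Big]^{1/2}.
\ee
It follows that $\int_\tau^\infty s^2\le s(2\tau)$. Second, approximating $f=\sqrt{2b}\,e^{-bt}$ from below by nonnegative test functions gives
\be
\int\frac{2b}{(r+b)^2}\,\rho(dr)\le1 .
\ee
Choose $b=1/(2\tau)$. The elementary inequality $ye^{1-y}\le1$, squared and evaluated at $y=(r+b)\tau$, reads
\be
e^{-2r\tau}\le\frac1{e\tau}\,\frac{2b}{(r+b)^2},
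\ee
with equality only at $r=b$. Integrating against $\rho$ gives $s(2\tau)\le1/(e\tau)$. By Eq.~(\ref{main2}),
\be
P(\tau)\le\frac{\kb T}{2e\,\tau}.
\label{main4}
\ee
This is the fourth main result. It holds for every kernel (\ref{visc}), every stiffness and every feedback law of latency $\tau$.

Equality forces $\rho$ to be concentrated at $r=b$. Then $B$ has rank one, and by Eq.~(\ref{refl}) $\mu$ is a single atom, so that $\psi=e^{-r|t|}$. For this covariance $\Theta=(r-z)/(r+z)$, $s=2re^{-rt}$ and $P=\kb T\,re^{-2r\tau}$. The bound is attained exactly when $r=b$, which by Eq.~(\ref{psi}) means a memoryless bath with $\gamma_0/\kappa=2\tau$. Thus memory can raise the power of a given trap, as the GOLE shows, but it always falls short of a viscous fluid with the trap tuned to the latency.

The condition $M=0$ cannot be dropped. A memoryless oscillator with friction $\gamma$ has $\Theta=1-2\gamma z/(Mz^2+\gamma z+\kappa)$. As $\kappa\to\infty$, Eq.~(\ref{main2}) tends to $\kb T(\gamma/M)e^{-\gamma\tau/M}$. At $M/\gamma=\tau$ this is twice the bound (\ref{main4}).

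\section{Concluding remarks}
\label{S4}

The least work of a moving parabolic trap has been obtained for arbitrary memory and arbitrary causal use of the measurements. In finite time it is a sum of independent contributions, one for the preparation and one for each reading. In steady operation the largest power follows from the equilibrium position spectrum alone, so it can be predicted from a recording made with the trap at rest, without a model of the hidden variables.

The latency of the controller sets the scale of that power in two ways. Power-law and hydrodynamic memory give a $1/\tau$ divergence with a universal prefactor. Overdamped viscoelastic baths obey the sharp bound $\kb T/(2e\tau)$.

The results assume a linear bath and control of the trap center only, and they do not include the cost of acquiring or erasing the record. The divergence also presupposes that the kernel and the resolution of the sensor are valid down to the time $\tau$. In a real liquid, compressibility eventually cuts it off, and Eq.~(\ref{main2}) must then be used with the actual spectrum. Simultaneous control of the stiffness makes the work nonquadratic and is not covered here.

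\end{document}
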